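# A short proof of the Ben Abdelghani–Heusener–Jebali deformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Abdelghani, Heusener and Jebali considered a double root of the Alexander polynomial with cyclic torsion. They proved that the associated metabelian $SL_3(\mathbb C)$-representation of the knot group is a smooth point of a $10$-dimensional component of the representation variety, and that it has irreducible non-metabelian deformations. We prove this using textbook knot theory, linear algebra and the implicit function theorem. The number $10=8+2$ appears as the number of coordinates of a map preserved by the braid action. The proof uses no second cohomology, Poincaré duality, obstruction theory or Artin approximation, and it works unchanged for $SL_n(\mathbb C)$.

## 1. Introduction

Let $K\subset S^3$ be a knot with group $\pi$ and meridian $\mu$. Let $\gamma\mapsto|\gamma|$ be the abelianization $\pi\to\mathbb Z$, with $|\mu|=1$, and let $N=\pi'$ be its kernel. Put $\Lambda=\mathbb C[t^{\pm1}]$. The Alexander module is
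$$A=(N/N')\otimes\mathbb C,\qquad t[\gamma]=[\mu\gamma\mu^{-1}].$$
We write $A_\xi$ for its $(t-\xi)$-torsion, that is, the generalized $\xi$-eigenspace of $t$.

**Theorem.** *Let $n\ge2$ and suppose $A_\alpha\cong\Lambda/(t-\alpha)^{n-1}$. Let $J$ be an upper triangular unipotent matrix of size $n-1$ with nonzero superdiagonal entries. Let*
$$\rho(\gamma)=\begin{pmatrix}\alpha^{|\gamma|}&*\\0&J^{|\gamma|}\end{pmatrix}$$
*be a representation $\pi\to GL_n(\mathbb C)$ whose $(1,2)$ entry $z$ is not a coboundary, that is, not a constant multiple of $\alpha^{|\gamma|}-1$. Put $\tilde\rho(\gamma)=\lambda^{|\gamma|}\rho(\gamma)$, where $\lambda^n\alpha=1$. Then:*

*(a) $\tilde\rho$ is a smooth point of $R=\operatorname{Hom}(\pi,SL_n(\mathbb C))$. It lies on a unique irreducible component, of dimension $d=n^2+n-2$.*

*(b) There is a holomorphic curve $\sigma_s$ in this component, with $\sigma_0=\tilde\rho$, such that $\sigma_s(N)$ spans the matrix algebra $\operatorname{Mat}_n(\mathbb C)$ for all small $s\neq0$. In particular, these $\sigma_s$ are irreducible and not metabelian.*

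The case $n=3$, $d=10$ gives the whole of [BHJ, Theorem 1]. In the notation of that paper, $\rho=\rho_0$ and $J=\left(\begin{smallmatrix}1&h(\mu)\\0&1\end{smallmatrix}\right)$.

### Previous proofs

The representations $\rho$ go back to Burde and de Rham for $n=2$ and to Jebali [J] in general. Smoothness and the existence of irreducible deformations were proved in [HPS] for $n=2$, in [BHJ] for $n=3$, and by Ben Abdelghani and Heusener [BH1] for all $n$.

The most streamlined proof I know is that of [BH1]. It computes $H^*(\pi;\mathfrak{sl}_n)$ by long exact sequences and cup products in $H^2$. It then applies a smoothness criterion of Heusener and Medjerab [HM, §3], which is also used in the more recent paper [BH2]. The proof of that criterion uses twisted Poincaré–Lefschetz duality, Richardson's theorem on commuting varieties, an infinite sequence of obstructions, and M. Artin's approximation theorem. In [BHJ], a direct argument takes the place of Richardson's theorem.

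To prove irreducibility, [BHJ] uses a normal form along the deformation, a Galois conjugation and a second-order determinant calculation. To exclude metabelian representations, it uses the classification of Boden and Friedl [BF].

### What is new

The contribution of this paper is the proof, which simplifies all three stages.

1. **Tangent space (§3).** Only an upper bound on the space of $1$-cocycles is needed. We obtain it by restricting cocycles to $N$, without using $H^2$.
2. **Smoothness (§4).** The variety $R$ is the fixed set of a braid, and the braid preserves $d$ functions that are independent at $\tilde\rho$. Hence $d$ of the fixed-point equations are redundant, and the implicit function theorem applies to the rest. This replaces the smoothness criterion and everything in its proof.
3. **Irreducibility (§5).** A first-order calculation shows that $\sigma_s(N)$ already spans all matrices. This proves "irreducible" and "non-metabelian" together.

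Several ideas are borrowed. The filtration by columns in Lemma 3 and the statement of Lemma 2 come from [BH1, §4]. Generating the matrix algebra by rank-one matrices is as in [BHJ]. Lin [Lin] studied $SU(2)$-representations as fixed points of a braid, using the invariance of the product and of traces. Discarding equations by means of conserved quantities is a classical device in Poincaré's continuation of periodic orbits.

The count in §4 is related to the dimension bounds of Thurston [CS, Proposition 3.2.1] and Falbel–Guilloux [FG]. Those bounds assume that the component contains an irreducible representation, which here is part of the conclusion.

## 2. Preliminaries

We use two textbook facts about knots.

**Seifert matrices** [Lic, Chapter 6]. The module $A$ is presented by $tS-S^T$, where $S$ is a square integer matrix with $\det(S-S^T)=\pm1$.

The determinant of $tS-S^T$ is therefore odd at $t=\pm1$. So $A$ is finite-dimensional, $A_1=0$ and $\alpha\ne\pm1$. Replacing $t$ by $t^{-1}$ turns $tS-S^T$ into a unit times its transpose, and transposition preserves elementary divisors. Hence
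$$A_{1/\alpha}\cong\Lambda/(t-\alpha^{-1})^{n-1},\qquad \alpha^{-1}\neq\alpha. \tag{1}$$

**Closed braids** (Alexander and E. Artin; see [Bir, Chapters 1–2]). There is a presentation
$$\pi=\langle x_1,\dots,x_k\mid x_i=\beta(x_i),\ 1\le i\le k\rangle \tag{2}$$
in which the $x_i$ are meridians. In the free group, the words $\beta(x_1),\dots,\beta(x_k)$ are conjugates of $x_1,\dots,x_k$ in some order, and $\beta(x_1)\cdots\beta(x_k)=x_1\cdots x_k$.

**Cocycles.** Let $U$ be a complex representation of $\pi$. A *cocycle* is a map $c\colon\pi\to U$ with $c(\gamma\delta)=c(\gamma)+\gamma\cdot c(\delta)$. The *coboundary* of $v\in U$ is the cocycle $\gamma\mapsto\gamma\cdot v-v$. A cocycle is determined by $c|_N$ and $c(\mu)$. For $\gamma\in N$ and $\gamma'=\mu\gamma\mu^{-1}$, expanding $c(\gamma'\mu)=c(\mu\gamma)$ gives
$$c(\gamma')=\mu\cdot c(\gamma)-(\gamma'-1)\cdot c(\mu). \tag{3}$$
This has the following consequence.

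> $(*)$ Suppose $N$ acts trivially on $U$, so that $U$ is a $\Lambda$-module with $t$ acting as $\mu$. Then $c|_N$ induces a $\Lambda$-linear map $A\to U$. If this map is zero and $t-1$ is invertible on $U$, then $c$ is the coboundary of $(t-1)^{-1}c(\mu)$.

For the last assertion, note that the two cocycles agree on $N$ and at $\mu$.

## 3. An upper bound for the tangent space

Let $e_1,\dots,e_n$ be the standard basis of $V=\mathbb C^n$, on which $\pi$ acts by $\rho$. Put $M=\rho(\mu)$, and let $L$ be the space of row vectors with first entry $0$. For $\gamma\in N$ we have
$$\rho(\gamma)=I+e_1\varphi(\gamma),\qquad\varphi(\gamma)\in L.$$
The map $\varphi$ is additive, and $\varphi(\mu\gamma\mu^{-1})=\alpha\,\varphi(\gamma)M^{-1}$. So it induces a $\Lambda$-linear map $\varphi\colon A\to L$, where $t$ acts on $L$ by $w\mapsto\alpha wM^{-1}$.

**Lemma 1.** *The map $\varphi$ sends $A_\alpha$ isomorphically onto $L$ and kills $A_\xi$ for $\xi\ne\alpha$. No nonzero vector of $V$ is fixed by $\pi$, and only scalar matrices commute with $\rho(\pi)$.*

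*Proof.* On $L$, the operator $t$ has a single Jordan block, with eigenvalue $\alpha$. Thus $L\cong\Lambda/(t-\alpha)^{n-1}$, and $\varphi$ kills $A_\xi$ for $\xi\neq\alpha$. The unique maximal submodule of $L$ consists of the rows whose second entry is also $0$. The entry $z$ is a cocycle for the action of $\pi$ on $\mathbb C$ by $\alpha^{|\gamma|}$. It is not a coboundary, so $z|_N\ne0$ by $(*)$. Hence $\varphi$ is onto. Since $\dim A_\alpha=\dim L$, the first assertion follows.

A fixed vector is killed by every row in $\varphi(A)=L$, so it is a multiple of $e_1$. As $Me_1=\alpha e_1$ and $\alpha\neq1$, it is zero.

Let $Z$ commute with $\rho(\pi)$. It preserves $\mathbb Ce_1$, the $\alpha$-eigenspace of $M$, so after subtracting a scalar we may assume $Ze_1=0$. If $j\ge2$ and $Z$ kills $e_1,\dots,e_{j-1}$, then $\rho(\gamma)Ze_j=Z\rho(\gamma)e_j=Ze_j$ for all $\gamma$, so $Ze_j=0$. Thus $Z=0$. ∎

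Conversely, take $M=\operatorname{diag}(\alpha,J)$ and any $\Lambda$-linear surjection $\varphi\colon A\to L$. Then $\rho(\gamma\mu^m)=(I+e_1\varphi(\gamma))M^m$, for $\gamma\in N$, defines a representation as in the Theorem. So such representations exist.

**Lemma 2.** *Every cocycle $c\colon\pi\to V$ is a coboundary.*

*Proof.* On $V/\mathbb Ce_1$, the group $N$ acts trivially and $\mu$ acts unipotently. Since $A_1=0$, statement $(*)$ shows that $c(N)\subset\mathbb Ce_1$. Write $c(\gamma)=f(\gamma)e_1$ for $\gamma\in N$. As $N$ fixes $e_1$, the map $f$ induces a linear form on $A$, and (3) becomes
$$f(ta)=\alpha f(a)-\varphi(ta)\,c(\mu)\qquad(a\in A). \tag{4}$$

Take $a\in A_\alpha$ with $\varphi(a)=e_n^T$. Since $e_n^TM=e_n^T$ and $\varphi$ is injective on $A_\alpha$, we have $ta=\alpha a$. Then (4) gives $e_n^Tc(\mu)=0$. So the linear map $c\mapsto c(\mu)$ has rank at most $n-1$.

If $c(\mu)=0$, then $c$ is determined by $f$. By (4), $f$ then factors through the one-dimensional space $A/(t-\alpha)A$. So the map $c\mapsto c(\mu)$ has kernel of dimension at most $1$.

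The cocycles therefore form a space of dimension at most $n$. The coboundaries form a subspace of dimension $n$, because $V$ has no nonzero fixed vector. ∎

Let $\pi$ act on matrices by conjugation through $\rho$, or equivalently through $\tilde\rho$. Let $\mathcal Z$ be the space of cocycles $\pi\to\mathfrak{sl}_n(\mathbb C)$.

Let $W$ be the space $\mathbb C^n/\mathbb Ce_1$ with $\gamma$ acting by $\alpha^{-|\gamma|}\rho(\gamma)$. Then $N$ acts trivially on $W$ and $t$ acts by $\alpha^{-1}J$. By (1),
$$W\cong A_{1/\alpha},\qquad\dim\operatorname{Hom}_\Lambda(A,W)=n-1.$$
The map $X\mapsto Xe_1\bmod\mathbb Ce_1$ is a $\pi$-equivariant surjection $\operatorname{Mat}_n(\mathbb C)\to W$. By $(*)$, each $u\in\mathcal Z$ therefore defines an element $\psi_u\in\operatorname{Hom}_\Lambda(A,W)$ by
$$\psi_u[\gamma]=u(\gamma)e_1\bmod\mathbb Ce_1\qquad(\gamma\in N).$$

**Lemma 3.** *We have $\dim\mathcal Z\le d$. If equality holds, then the map $\mathcal Z\to\operatorname{Hom}_\Lambda(A,W)$, $u\mapsto\psi_u$, is onto.*

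*Proof.* The coboundaries in $\mathcal Z$ form a space of dimension at most $n^2-1$, and $d=(n^2-1)+(n-1)$. So it suffices to show that $u$ is a coboundary when $\psi_u=0$. We clear the columns of $u$ one at a time, working with cocycles in $\operatorname{Mat}_n(\mathbb C)$.

By $(*)$, the image of $u$ in $W$ is a coboundary. After subtracting a coboundary from $u$, we therefore have $u(\gamma)e_1=\kappa(\gamma)e_1$ for all $\gamma\in\pi$. The cocycle identity shows that $\kappa\colon\pi\to\mathbb C$ is a homomorphism. Subtracting the cocycle $\kappa I$ clears the first column.

Suppose the first $j-1$ columns vanish, where $2\le j\le n$. The matrices $\rho(\gamma)^{-1}$ are upper triangular with $(j,j)$ entry $1$, so $\gamma\mapsto u(\gamma)e_j$ is a cocycle in $V$. By Lemma 2 it equals $\rho(\gamma)v-v$ for some $v$. Subtracting the coboundary of the matrix $ve_j^T$ clears column $j$ and leaves the earlier columns zero.

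Thus the original cocycle has the form $u(\gamma)=\rho(\gamma)X\rho(\gamma)^{-1}-X+\kappa(\gamma)I$. Taking traces gives $\kappa=0$. Subtracting a scalar from $X$ makes $X$ traceless. ∎

## 4. Smoothness: proof of (a)

Put $G=SL_n(\mathbb C)$. Evaluating the words $\beta(x_i)$ of (2) defines a polynomial map $b\colon G^k\to G^k$ whose fixed set is $R$. Let $p=(\tilde\rho(x_i))_i$.

The map $\gamma\mapsto(I+\varepsilon u(\gamma))\tilde\rho(\gamma)$ is a homomorphism modulo $\varepsilon^2$ exactly when $u$ is a cocycle. So, as observed by Weil [W], the solutions of the linearized relations (2) are the cocycles:
$$\ker(db_p-\mathrm{id})\cong\mathcal Z. \tag{5}$$

Define a map to the $d$-dimensional manifold $G\times\mathbb C^{n-1}$ by
$$F(X_1,\dots,X_k)=\Big(X_1\cdots X_k,\ \sum_i\operatorname{tr}X_i,\ \dots,\ \sum_i\operatorname{tr}X_i^{\,n-1}\Big).$$
The map $b$ preserves the product and permutes the conjugacy classes of the $X_i$. Hence
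$$F\circ b=F.$$

**Lemma 4.** *$F$ is a submersion at $p$.*

*Proof.* Write $p=(X_1,\dots,X_k)$ and $\Pi_i=X_1\cdots X_{i-1}$, with $\Pi_1=I$. Consider a tangent vector $(u_iX_i)_i$, where $u_i\in\mathfrak{sl}_n(\mathbb C)$. Along it, the derivative of the product, right-translated to the identity, is $\sum_i\Pi_iu_i\Pi_i^{-1}$. The derivative of $\sum_i\operatorname{tr}X_i^j$ is $j\sum_i\operatorname{tr}(u_iX_i^j)$.

Using the trace form, a covector at $F(p)$ is given by $Z\in\mathfrak{sl}_n(\mathbb C)$ and $c_1,\dots,c_{n-1}\in\mathbb C$. Suppose it annihilates the image of $dF_p$. With $q(x)=\sum_{j=1}^{n-1}jc_jx^j$, this says
$$\sum_i\operatorname{tr}\Big(u_i\big(\Pi_i^{-1}Z\Pi_i+q(X_i)\big)\Big)=0\quad\text{for all }u_1,\dots,u_k\in\mathfrak{sl}_n(\mathbb C).$$
So each matrix $\Pi_i^{-1}Z\Pi_i+q(X_i)$ is scalar.

If $Z$ commutes with $X_1,\dots,X_{i-1}$, then $Z+q(X_i)$ is scalar, so $Z$ also commutes with $X_i$. By induction, $Z$ commutes with all the $X_i$. It is traceless, so Lemma 1 gives $Z=0$.

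Now $q(X_1)$ is scalar. The minimal polynomial of $M$ is $(x-\alpha)(x-1)^{n-1}$, and $x_1$ is a meridian, so the minimal polynomial of $X_1$ also has degree $n$. As $\deg q<n$ and $q(0)=0$, we get $q=0$. The covector is therefore zero. ∎

By Lemma 4, there are holomorphic coordinates $(y_1,y_2)\in\mathbb C^d\times\mathbb C^m$ on $G^k$, centred at $p$, in which $F$ is the projection to $y_1$. Since $F\circ b=F$, near $p$ we can write
$$b(y_1,y_2)=\big(y_1,\ y_2+E(y_1,y_2)\big),$$
where $E$ takes values in $\mathbb C^m$. Thus $R=E^{-1}(0)$ near $p$, and $\ker dE_p\cong\mathcal Z$ by (5).

By Lemma 3, the linear map $dE_p\colon\mathbb C^{d+m}\to\mathbb C^m$ has kernel of dimension at most $d$. It is therefore onto, and
$$\dim\mathcal Z=d. \tag{6}$$
By the implicit function theorem, near $p$ the set $R$ is a complex manifold of dimension $d$, with tangent space $\mathcal Z$ at $p$.

The Zariski tangent space of $R$ at $p$ is contained in the kernel (5), so its dimension equals the local dimension $d$. Hence $p$ is a nonsingular point of $R$. A nonsingular point lies on exactly one irreducible component [Sh, Chapter II, §2]. This proves (a). ∎

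## 5. Irreducibility: proof of (b)

By (6) and Lemma 3, we can choose $u\in\mathcal Z$ such that $\psi_u$ maps $A_{1/\alpha}$ onto $W$. By §4, there is a holomorphic curve in $R$ tangent to $u$:
$$\sigma_s(\gamma)=\big(I+su(\gamma)+O(s^2)\big)\tilde\rho(\gamma).$$
For small $s$ it lies in the unique component through $\tilde\rho$. Let $\mathcal A_s$ be the linear span of $\sigma_s(N)$, which is an algebra containing $I$.

For $a\in A$, choose an expression $a=\sum_lc_l[\gamma_l]$ with $\gamma_l\in N$, and put
$$B_a(s)=\sum_lc_l\big(\sigma_s(\gamma_l)-I\big)\in\mathcal A_s.$$
For $\gamma\in N$, the matrix $\tilde\rho(\gamma)=I+e_1\varphi(\gamma)$ fixes $e_1$. Hence
$$B_a(0)=e_1\varphi(a),\qquad B_a'(0)\,e_1\equiv\psi_u(a)\pmod{\mathbb Ce_1}.$$

For $2\le j\le n$, choose $a_j^+\in A_\alpha$ with $\varphi(a_j^+)=e_j^T$, and $a_j^-\in A_{1/\alpha}$ with $\psi_u(a_j^-)\equiv e_j$. Since $\alpha^{-1}\ne\alpha$, Lemma 1 gives $\varphi(a_j^-)=0$. So both
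$$P_j(s)=B_{a_j^+}(s)\qquad\text{and}\qquad Q_j(s)=s^{-1}B_{a_j^-}(s)$$
are holomorphic at $s=0$, and they lie in $\mathcal A_s$ for $s\ne0$. They satisfy
$$P_j(0)=e_1e_j^T,\qquad Q_j(0)e_1\equiv e_j\pmod{\mathbb Ce_1}.$$

Put $Q_1=I$ and $P_1=P_2Q_2$. The columns $v_i=Q_i(0)e_1$, for $1\le i\le n$, form a basis of $\mathbb C^n$. Also $P_j(0)=e_1w_j$, where $w_j=e_j^T$ for $j\ge2$ and $w_1=e_2^TQ_2(0)$ has first entry $1$. So the rows $w_j$ form a basis too.

The $n^2$ matrices $Q_i(0)P_j(0)=v_iw_j$ are therefore a basis of $\operatorname{Mat}_n(\mathbb C)$. By continuity, so are the matrices $Q_i(s)P_j(s)$ for small $s$. Hence $\mathcal A_s=\operatorname{Mat}_n(\mathbb C)$ for all small $s\ne0$.

For such $s$, the group $\sigma_s(N)$ preserves no nonzero proper subspace, so $\sigma_s$ is irreducible. The group $\sigma_s(N)$ is also nonabelian, so $\sigma_s$ is not metabelian. This proves (b). ∎
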